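\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title[Extrinsic curvature by mollification on separate scales]
{Extrinsic curvature of $C^{1,\alpha}$ isometric immersions by mollification on separate scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Behr and Olbermann: for even $n$ and
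$\alpha>n/(n+1)$, a $C^{1,\alpha}$ isometric immersion into $\R^{n+1}$ of a
compact $n$-manifold with positive Pfaffian has bounded extrinsic curvature. The
underlying identity between the Pfaffian and the Brouwer degree of the Gauss map
is obtained by splitting the components of the Gauss map into pairs, smoothing
each pair on its own scale, and sending the scales to zero one after the other.
The only estimate needed is the one known from dimension two. As a by-product,
the identity holds for $\alpha>2/3$ in every even dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
Throughout, $n$ is even. Let $(M,g)$ be an oriented Riemannian $n$-manifold and
$X_1,\dots,X_n$ a local positive orthonormal frame. Its connection and curvature
forms are given by
\[
\nabla X_j=\sum_i\omega^i_j\,X_i\,,\qquad
\Omega^i_j=\d\omega^i_j+\sum_k\omega^i_k\wedge\omega^k_j\,.
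\]
For an $n\times n$ matrix $F=(F^{ab})$ of two-forms we put
\begin{equation}\label{eq:pf}
\Pf(F)=\frac1{n!}\sum_{\zeta\in\Sym(n)}\sgn\zeta\;
F^{\zeta(1)\zeta(2)}\wedge\dots\wedge F^{\zeta(n-1)\zeta(n)}\,,
\end{equation}
the sum being over all permutations of $\{1,\dots,n\}$. The Pfaffian form of $g$
is $\Pf(\Omega)$, with $\Omega=(\Omega^i_j)$; it does not depend on the frame.
The normal $\nu:M\to S^n$ of an immersion $y:M\to\R^{n+1}$ is chosen so that
$\det(Dy,\nu)>0$ in positive charts. The constant and the signs in \eqref{eq:pf}
are those for which $\Pf(\Omega)$ is the pull-back under $\nu$ of the volume
form of $S^n$ whenever $y$ is smooth and isometric, as required in \cite{BO}.

Our first theorem is \cite[Theorem 1]{BO}, with the hypothesis $\alpha>n/(n+1)$
relaxed to $\alpha>2/3$.

\begin{theorem}\label{thm:deg}
Suppose that $U\subset\R^n$ is bounded and open, that $2/3<\alpha\le1$, and that
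$y\in C^{1,\alpha}(U;\R^{n+1})$ is an immersion whose induced metric $g=Dy^TDy$
is smooth. Then, for all $\varphi\in L^\infty(S^n\setminus\nu(\partial U))$,
\begin{equation}\label{eq:main}
\int_U\varphi\circ\nu\,\Pf(\Omega)=\int_{S^n}\varphi(z)\deg(\nu,U,z)\,\d\H^n(z)\,.
\end{equation}
\end{theorem}

Here $\varphi$ stands for any bounded Borel representative, extended by zero to
$\nu(\partial U)$. The left-hand side is understood to converge absolutely. This
is automatic if $\Pf(\Omega)$ is integrable on $U$, or if $\varphi$ has compact
support in $S^n\setminus\nu(\partial U)$. Absolute convergence of the right-hand
side is part of the conclusion.

\begin{definition}[Pogorelov \cite{Pog}]
A $C^1$ immersion of $M$ with normal $\nu$ has \emph{bounded extrinsic
curvature} if the sums $\sum_i\H^n(\nu(E_i))$, formed with finitely many
pairwise disjoint closed sets $E_i\subset M$, have a finite upper bound.
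\end{definition}

The second theorem contains \cite[Theorem 2]{BO}, because
$n/(n+1)\ge\max\{2/3,(n-1)/n\}$.

\begin{theorem}\label{thm:ext}
Suppose that $(M,g)$ is a precompact smooth Riemannian $n$-manifold on which
$\Pf(\Omega)$ is a positive multiple of the volume form, and that
$\max\{2/3,(n-1)/n\}<\alpha\le1$. Then every isometric immersion
$y\in C^{1,\alpha}(M;\R^{n+1})$ satisfies
\begin{equation}\label{eq:ext}
\H^n(\nu(E))\le\int_E\Pf(\Omega)\qquad\text{for all Borel sets }E\subset M\,.
\end{equation}
In particular, $y$ has bounded extrinsic curvature.
\end{theorem}

Precompactness serves only to guarantee that $\int_M\Pf(\Omega)<\infty$.

\subsection{Scientific context}
By the theorem of Nash and Kuiper \cite{Nash,Kuiper}, the metric exerts no
control over the Gauss map of a $C^1$ isometric immersion. Borisov
\cite{Borisov} discovered that for positively curved surfaces this control
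returns in the class $C^{1,\alpha}$, $\alpha>2/3$. Conti, De Lellis and
Sz\'ekelyhidi \cite{CDS} gave a short proof, in which \eqref{eq:main} for $n=2$
is derived from a commutator estimate of Constantin, E and Titi \cite{CET}. Weak
forms of the Gauss equation for surfaces have since been studied by De Lellis
and Pakzad \cite{DP} and by Newell and Nguyen \cite{NN}, among others.

The extension to all even $n$ is due to Behr and Olbermann \cite{BO}. They place
Chern's primitive of the Pfaffian in a real interpolation space, integrate its
differential over sets with fractal boundary by means of Whitney decompositions,
bound the box dimension of the level sets of $\varphi\circ\nu$, and prove weak
$L^p$ convergence of the degrees. De Lellis and Inauen \cite{DI} found a more
elementary proof of the $L^p$ bounds for the degree. Gladbach and Olbermann
\cite{GO} proved a chain rule for distributional Jacobians of maps in
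$C^0\cap W^{n/(n+1),n+1}$ and pointed out its bearing on isometric immersions.
That route needs no fractal sets, but one has to construct the distributional
Jacobian and then identify it with the Pfaffian, and the exponent remains
$n/(n+1)$.

The proof below uses none of these tools. It rests on two observations. First,
the Gauss equation expresses each product $\d\nu^a\wedge\d\nu^b$ of just
\emph{two} differentials through the curvature. Second, the degree can be
computed from \emph{any} smooth map that is uniformly close to the given one, so
different pairs of components may be smoothed on different scales. When one
scale tends to zero and the others are frozen, all the other pairs merely form
part of a H\"older continuous test form. The theorem in dimension $n$ thus
follows from $n/2$ applications of the estimate for surfaces.

That estimate (Lemma \ref{lem:moll} and Proposition \ref{prop:weak}, both proved
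in full below) is in substance the one of \cite{CDS}. The positivity argument
for Theorem \ref{thm:ext} also comes from \cite{CDS}, as it does in \cite{BO}.
Treating a wedge product of rough two-forms one factor at a time is familiar
from pluripotential theory \cite{BT}. What we add is the use of separate scales
in Proposition \ref{prop:pairs}. We have not found this argument, or Theorem
\ref{thm:deg} for $2/3<\alpha\le n/(n+1)$, in the literature.

\subsection{Plan of the paper}
Section \ref{sec:tools} collects the Gauss equation, the basic properties of the
degree and the mollification estimate. In Section \ref{sec:weak} we pass to the
limit in the Gauss equation for one pair of components. Section \ref{sec:proofs}
combines the pairs and proves the two theorems.

\subsection{Notation}
The components of $z\in\R^{n+1}$ are $z^1,\dots,z^{n+1}$. Given an open set
$V\Subset U$, we write $\|\cdot\|_0$ and $\|\cdot\|_\alpha$ for the norms of
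$C^0(\overline V)$ and $C^{0,\alpha}(\overline V)$. Forms are normed and
mollified coefficientwise. We fix a smooth probability density $\rho$ supported
in the unit ball and set $\rho_\e=\e^{-n}\rho(\cdot/\e)$. Constants implied by
$\lesssim$ and $O(\cdot)$ are independent of $\e$.

The compact set $\nu(\partial U)$ consists of the accumulation points of
$\nu(x)$ as $x\to\partial U$; it is the usual image if $\nu$ extends
continuously to $\overline U$. Compact subsets of $S^n\setminus\nu(\partial U)$
therefore have compact preimages in $U$.

\section{Tools from the literature}\label{sec:tools}

In this section and the next, $U$, $\alpha$, $y$ and $g$ are as in Theorem
\ref{thm:deg}.

\subsection{The Gauss equation}
For any metric on $U$ we use the frame $X_1,\dots,X_n$ obtained from
$\partial_1,\dots,\partial_n$ by the Gram--Schmidt process. The coefficients of
$\omega$ are then fixed smooth functions of $(g,Dg)$. The vectors $e_i=Dy\,X_i$
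are the Gram--Schmidt orthonormalization of the columns of $Dy$. Hence
$(e_1,\dots,e_n,\nu)\in SO(n+1)$ is a fixed smooth function of the injective
matrix $Dy$. For $1\le a,b\le n$ define the two-forms
\begin{equation}\label{eq:F}
F^{ab}=\sum_{i,j=1}^n e_i^a\,e_j^b\,\Omega^i_j\,.
\end{equation}
No second derivatives of $y$ occur here, and $F^{ab}$ is locally of class
$C^{0,\alpha}$.

For a \emph{smooth} immersion one has $\d\nu=\sum_i\psi^ie_i$ with
$\psi^i=e_i\cdot\d\nu$, and the Gauss equation \cite[Chapter 7]{Spivak} reads
$\Omega^i_j=\psi^i\wedge\psi^j$. Consequently,
\begin{equation}\label{eq:gauss}
F^{ab}=\d\nu^a\wedge\d\nu^b\qquad\text{if $y$ is smooth.}
\end{equation}

We also need an algebraic identity, valid whether or not $y$ is smooth. Insert
\eqref{eq:F} into \eqref{eq:pf} and sum over $\zeta$ first. This gives
$\Pf(F)=\det\big((e_i^a)_{a,i\le n}\big)\Pf(\Omega)$. Every entry of a matrix in
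$SO(n+1)$ equals its cofactor, so
\begin{equation}\label{eq:alg}
\Pf(F)=\nu^{n+1}\Pf(\Omega)\,.
\end{equation}

\subsection{The Brouwer degree}
We use the following standard facts, see \cite{FG}. The function
$\deg(\nu,U,\cdot)$ is integer valued and locally constant on
$S^n\setminus\nu(\partial U)$. Its value at $z$ can be computed on any open
neighborhood $V\Subset U$ of $\nu^{-1}(z)$, and in any positive chart of $S^n$
containing $\nu(\overline V)$. Next, let $V\subset\R^n$ be bounded and open,
$u\in C^0(\overline V;\R^n)$, and
$f\in C_c^\infty(\R^n\setminus u(\partial V))$. Homotopy invariance and the
change of variables formula give
\begin{equation}\label{eq:deg}
\int_V f(w)\,\d w^1\wedge\dots\wedge\d w^n=\int_{\R^n}f(p)\deg(u,V,p)\,\d p
\end{equation}
for \emph{every} $w\in C^1(\overline V;\R^n)$ with
$\|w-u\|_0<\dist(\supp f,u(\partial V))$.

\subsection{Mollification of isometric immersions}
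Fix an open set $V\Subset U$ and let $y_\e=\rho_\e*y$. For small $\e>0$ this is
a smooth immersion near $\overline V$, since $Dy_\e\to Dy$ uniformly there. We
denote the objects attached to $y_\e$ by $g_\e$, $e_{i,\e}$, $\nu_\e$,
$\omega_\e$, $\Omega_\e$, $F_\e$. The index $\e=0$ refers to $y$ itself.

\begin{lemma}[cf.\ \cite{CDS}]\label{lem:moll}
As $\e\to0$, the maps $e_{i,\e}$ and $\nu_\e$ stay bounded in
$C^{0,\alpha}(\overline V)$ and converge uniformly to $e_i$ and $\nu$. Moreover,
$\tau_\e=\omega_\e-\omega$ satisfies
\begin{equation}\label{eq:tau}
\|\tau_\e\|_0\lesssim\e^{2\alpha-1}\,,\qquad
\|D\tau_\e\|_0\lesssim\e^{2\alpha-2}\,.
\end{equation}
\end{lemma}

\begin{proof}
The matrices $Dy_\e$ are bounded in $C^{0,\alpha}(\overline V)$, converge
uniformly, and stay in a compact set of injective matrices. Since $e_{i,\e}$ and
$\nu_\e$ are smooth functions of $Dy_\e$, the first assertion follows.

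With $A(p,q)=Dy(p)-Dy(q)$, expanding the product shows that
\[
(\rho_\e*g-g_\e)(x)=\frac12\iint\rho_\e(x-p)\,\rho_\e(x-q)\,A(p,q)^TA(p,q)\,\d p\,\d q\,.
\]
On the support of the integrand we have $|A|\lesssim\e^\alpha$, and derivatives
in $x$ fall only on the kernels. Thus
$\|D^k(\rho_\e*g-g_\e)\|_0\lesssim\e^{2\alpha-k}$. As $g$ is smooth, we also
have $\|D^k(\rho_\e*g-g)\|_0\lesssim\e$. It follows that
\[
\|g_\e-g\|_0+\|Dg_\e-Dg\|_0\lesssim\e^{2\alpha-1}\,,\qquad
\|D^2g_\e\|_0\lesssim\e^{2\alpha-2}\,.
\]
In particular $(g_\e,Dg_\e)\to(g,Dg)$ uniformly. Since $\omega_\e$ is a fixed
smooth function of $(g_\e,Dg_\e)$, the chain rule yields \eqref{eq:tau}.
\end{proof}

\section{The Gauss equation tested with H\"older forms}\label{sec:weak}

\begin{proposition}\label{prop:weak}
Let $K\subset V$ be compact. Let $\eta_\e$ be $(n-2)$-forms supported in $K$
that are bounded in $C^{0,\alpha}(\overline V)$ and converge uniformly to $\eta$
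as $\e\to0$. Then, for all $1\le a,b\le n$,
\[
\int_V\eta_\e\wedge F^{ab}_\e\to\int_V\eta\wedge F^{ab}\qquad\text{as }\e\to0\,.
\]
\end{proposition}

\begin{proof}
Let $\xi$ be an $(n-2)$-form of class $C^{0,\alpha}$ supported in $K$. For small
$\e$, the form $\tilde\xi=\rho_\e*\xi$ has compact support in $V$, and
\[
\|\xi-\tilde\xi\|_0\lesssim\e^\alpha\|\xi\|_\alpha\,,\qquad
\|\d\tilde\xi\|_0\lesssim\e^{\alpha-1}\|\xi\|_\alpha\,.
\]
By Stokes' theorem and \eqref{eq:tau}, we have entry by entry
\[
\Big|\int_V\xi\wedge\d\tau_\e\Big|
=\Big|\int_V(\xi-\tilde\xi)\wedge\d\tau_\e-\int_V\d\tilde\xi\wedge\tau_\e\Big|
\lesssim\big(\e^{\alpha}\e^{2\alpha-2}+\e^{\alpha-1}\e^{2\alpha-1}\big)\|\xi\|_\alpha\,.
\]
Furthermore,
$\Omega_\e-\Omega=\d\tau_\e+\tau_\e\wedge\omega_\e+\omega\wedge\tau_\e
=\d\tau_\e+O(\e^{2\alpha-1})$, and $2\alpha-1\ge3\alpha-2$. Therefore
\begin{equation}\label{eq:key}
\Big|\int_V\xi\wedge(\Omega_\e-\Omega)^i_j\Big|\lesssim\e^{3\alpha-2}\|\xi\|_\alpha\,.
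\end{equation}
Apply this to $\xi=e^a_{i,\e}e^b_{j,\e}\,\eta_\e$, which is bounded in
$C^{0,\alpha}(\overline V)$ by Lemma \ref{lem:moll}, and sum over $i,j$:
\[
\int_V\eta_\e\wedge F^{ab}_\e
=\sum_{i,j}\int_V e^a_{i,\e}e^b_{j,\e}\,\eta_\e\wedge\Omega^i_j+O(\e^{3\alpha-2})\,.
\]
The integrands on the right converge uniformly, and $3\alpha-2>0$.
\end{proof}

\section{Proof of Theorems \ref{thm:deg} and \ref{thm:ext}}\label{sec:proofs}

We begin with a version of Theorem \ref{thm:deg} for the first $n$ components of
the normal.

\begin{proposition}\label{prop:pairs}
In the setting of Theorem \ref{thm:deg}, let $V\Subset U$ be open,
$u=(\nu^1,\dots,\nu^n)$, and $f\in C_c^\infty(\R^n\setminus u(\partial V))$. Then
\[
\int_V f(u)\,\nu^{n+1}\Pf(\Omega)=\int_{\R^n}f(p)\deg(u,V,p)\,\d p\,.
\]
\end{proposition}

\begin{proof}
Call the right-hand side $J$, and put $m=n/2$ and
$\delta=\dist(\supp f,u(\partial V))$. Fix $\zeta\in\Sym(n)$, and write
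$(a_k,b_k)=(\zeta(2k-1),\zeta(2k))$ for $k=1,\dots,m$. Given scales
$\e_1,\dots,\e_m\in[0,\e_0]$, define $w:\overline V\to\R^n$ by
\[
w^{a_k}=\nu^{a_k}_{\e_k}\,,\qquad w^{b_k}=\nu^{b_k}_{\e_k}\qquad(k=1,\dots,m)\,,
\]
and set
\[
I(\e_1,\dots,\e_m)=\sgn\zeta\int_V f(w)\,
F^{a_1b_1}_{\e_1}\wedge\dots\wedge F^{a_mb_m}_{\e_m}\,.
\]
We choose $\e_0>0$ so small that always $\|w-u\|_0\le\delta/2$. Then $f(w)$ is
supported in the set $K=\{x\in\overline V:\dist(u(x),\supp f)\le\delta/2\}$,
which is a compact subset of $V$.

If all scales are positive, then $w$ is smooth. By \eqref{eq:gauss}, applied to
each $y_{\e_k}$, and by \eqref{eq:deg},
\[
I(\e_1,\dots,\e_m)=\int_V f(w)\,\d w^1\wedge\dots\wedge\d w^n=J\,.
\]

On the other hand, $I$ is continuous at $\e_k=0$ as a function of $\e_k$ alone,
whatever the values of the other scales in $[0,\e_0]$. Indeed, the forms
$F^{a_lb_l}_{\e_l}$ with $l\ne k$ are then fixed, and they are of class
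$C^{0,\alpha}$ on $\overline V$ both for $\e_l>0$ and for $\e_l=0$. By Lemma
\ref{lem:moll}, the forms
\[
\eta_{\e_k}=f(w)\bigwedge_{l\ne k}F^{a_lb_l}_{\e_l}
\]
are bounded in $C^{0,\alpha}(\overline V)$ and converge uniformly to $\eta_0$ as
$\e_k\to0$. Since two-forms commute, Proposition \ref{prop:weak} gives the
asserted continuity.

Letting first $\e_1\to0$, then $\e_2\to0$, and so on, we arrive at
$I(0,\dots,0)=J$, that is,
\[
\sgn\zeta\int_V f(u)\,F^{\zeta(1)\zeta(2)}\wedge\dots\wedge F^{\zeta(n-1)\zeta(n)}=J\,.
\]
Averaging over $\zeta$ gives $\int_Vf(u)\Pf(F)=J$, and \eqref{eq:alg} completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
Write $G=S^n\setminus\nu(\partial U)$, and assume first that
$\varphi\in C_c^\infty(G)$. By a partition of unity we may suppose that
$\varphi$ is supported in a small open spherical cap $B$ with
$\overline B\subset G$. After a rotation of $\R^{n+1}$, we have
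$\overline B\subset\{z^{n+1}>0\}$. On this hemisphere, $P(z)=(z^1,\dots,z^n)$ is
a positive chart with Jacobian $z^{n+1}$.

The open set $V=\nu^{-1}(B)$ satisfies $V\Subset U$ and
$\nu(\partial V)\subset\partial B$. For $u=P\circ\nu$ and $z\in B$ we have
$\deg(u,V,P(z))=\deg(\nu,U,z)$. Define $f\in C_c^\infty(P(B))$ by
$f(P(z))\,z^{n+1}=\varphi(z)$. Proposition \ref{prop:pairs} and the substitution
$p=P(z)$ yield
\[
\int_U\varphi\circ\nu\,\Pf(\Omega)=\int_{P(B)}f(p)\deg(u,V,p)\,\d p
=\int_{S^n}\varphi(z)\deg(\nu,U,z)\,\d\H^n(z)\,.
\]

Both sides of \eqref{eq:main} are integrals of $\varphi$ against locally finite
signed measures on $G$, and we have just shown that these measures coincide. So
\eqref{eq:main} holds for all bounded Borel functions with compact support in
$G$. For general $\varphi$, exhaust $G$ by an increasing sequence of compact
sets $K_j$. Testing with $\chi_{K_j}|\varphi|\sgn\deg(\nu,U,\cdot)$ and letting
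$j\to\infty$ gives
\[
\int_G|\varphi\deg(\nu,U,\cdot)|\,\d\H^n\le\int_U|\varphi\circ\nu|\,|\Pf(\Omega)|<\infty\,.
\]
Now test with $\chi_{K_j}\varphi$ and use dominated convergence on both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Let $Q$ be an open cube whose closure lies in a positive chart of $M$. Its
boundary is covered by $O(r^{1-n})$ sets of diameter $r$, whose images under
$\nu$ have diameter $O(r^\alpha)$. Since $n\alpha>n-1$, it follows that
$\H^n(\nu(\partial Q))=0$. If $M$ has a boundary, its image is null for the same
reason, and we discard it.

Let $z$ belong to the Borel set $A=\nu(Q)\setminus\nu(\partial Q)$, and let $B$
be an open cap around $z$ that misses $\nu(\partial Q)$. The degree is constant
on $B$, and $Q\cap\nu^{-1}(B)$ is open and nonempty. Theorem \ref{thm:deg} with
$\varphi=\chi_B$ gives
\[
\deg(\nu,Q,z)\,\H^n(B)=\int_{Q\cap\nu^{-1}(B)}\Pf(\Omega)>0\,.
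\]
Being an integer, the degree is thus at least $1$ on $A$. Theorem \ref{thm:deg}
with $\varphi=\chi_A$ now shows that
\[
\H^n(\nu(\overline Q))=\H^n(A)\le\int_A\deg(\nu,Q,z)\,\d\H^n(z)\le\int_Q\Pf(\Omega)\,.
\]
Every open subset of a chart is a countable union of closed cubes with disjoint
interiors, so \eqref{eq:ext} holds for such sets. It extends to Borel subsets of
a chart by outer regularity of the measure $\Pf(\Omega)$, and to all Borel sets
by a countable decomposition. Finally, for disjoint closed sets $E_i$ we obtain
$\sum_i\H^n(\nu(E_i))\le\int_M\Pf(\Omega)<\infty$.
\end{proof}

\begin{remark}
The following count, which is not needed above, shows what the separate scales
achieve. With a single scale $\e$, the integration by parts behind
\eqref{eq:key} would pair $\tau_\e=O(\e^{2\alpha-1})$ with $n-1$ derivatives of
size $\e^{\alpha-1}$ rather than with one. The resulting error is
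$O(\e^{(n+1)\alpha-n})$, which tends to zero precisely in the range of
\cite{BO}. In the present proof the dimension restricts $\alpha$ only through
the condition $\H^n(\nu(\partial Q))=0$ in Theorem \ref{thm:ext}.
\end{remark}

\end{document}
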